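\documentclass[a4paper,twoside]{amsart}
\usepackage[hmargin={25mm,25mm},vmargin={25mm,25mm}]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cE}{\mathcal E}
\newcommand{\cb}{\mathrm{cb}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Sums of products of two projections: the exact number of summands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\geq5$. We show that every operator on an infinite-dimensional complex Hilbert space with numerical radius at most $\frac{n-4}8$ equals $\sum_{i=1}^nQ_iP_i$ for some orthogonal projections $P_i$, $Q_i$. For $n\geq40$ this constant is optimal, even for scalar operators. Consequently, the least number of summands which suffices for all operators of norm at most $c$ is exactly $\lceil8c\rceil+4$ when $c\geq\frac92$. For these $c$ this answers a question of L.~W.~Marcoux. The number $\lceil8c\rceil+4$ is an upper bound for every $c>0$, but it is not attained for small $c$.
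\end{abstract}

\maketitle

\section{Introduction}

On an infinite-dimensional Hilbert space $H$, a few operators of a very special kind are often enough to produce every operator as their sum. Stampfli \cite{Stampfli} proved this for idempotents and Fillmore \cite{Fillmore} for square-zero operators. Pearcy and Topping \cite{PT} showed that five summands suffice in both cases. Many results of this type are surveyed by Marcoux \cite{Marcoux}.

Bikchentaev \cite{Bik} proved that every operator on $H$ is a finite sum of products of two orthogonal projections. Such products are contractions, so the number of summands has to grow with the norm. Let $\cS_n$ be the set of all operators $\sum_{i=1}^nQ_iP_i$, where $P_i$ and $Q_i$ are orthogonal projections on $H$. Marcoux \cite{Marcoux} asked about the least number $n=n(c)$ for which $\cS_n$ contains all operators of norm at most $c$. Let $n_h(c)$ be the analogous number for Hermitian operators. Improving on an estimate of Bikchentaev and Paszkiewicz, Komisarski and Paszkiewicz \cite{KP} obtained
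$$8c+\tfrac83\leq n_h(c)\leq8c+10.$$
These bounds come from two statements about a Hermitian operator $x$. First,
\begin{equation}\label{KP}
\text{if } x\leq a\cdot\one \text{ for some } a<-\tfrac{(n-2)^2}{8n},\text{ then } x\notin\cS_n.
\end{equation}
Second, $x\in\cS_n$ if $n\geq4$ is even and $-\frac{(n-4)^2}{8n}\cdot\one\leq x\leq(n-2)\cdot\one$. The non-Hermitian case is left open in \cite{KP}, and we know of no later estimate for $n(c)$ or $n_h(c)$.

We show that for large $n$ neither of the two lower constants above is the right one. The threshold is $-\frac{n-4}8$, and the same radius works for non-Hermitian operators. This gives $n(c)=n_h(c)=\lceil8c\rceil+4$ for all $c\geq\frac92$, see Corollary \ref{cor}.

As in \cite{KP}, the summands are built from $2\times2$ operator matrices whose off-diagonal entries cancel. In \cite{KP} they cancel in pairs. Here all $n$ of them cancel together, along a sequence of spaces produced by the Coxeter functors of Kruglyak, Rabanovich and Samo\u{\i}lenko \cite{KRS}. We combine this with Ando's dilation theorem \cite{Ando}, Voiculescu's theorem \cite{Voiculescu} and a perturbation argument. The lower bound comes from a positive map on Hilbert--Schmidt operators, in the spirit of Pisier's inequality for $\|\sum u_i\otimes\overline{u_i}\|$ \cite{Pisier}. Unlike the proof of \eqref{KP}, it uses the imaginary part of the equation $x=\sum Q_iP_i$ as well as the real part.

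\section{Main results}

Unless stated otherwise, $H$ is an infinite-dimensional complex Hilbert space. We write $W(x)$ for the numerical range of $x\in B(H)$ and $w(x)\leq\|x\|$ for its numerical radius. We begin with a sufficient condition.

\begin{theorem}\label{thm1}
Let $n\geq5$ and $x\in B(H)$. If $w(x)\leq\frac{n-4}8$, then $x\in\cS_n$.
\end{theorem}

For large $n$ the constant cannot be improved. The next theorem sharpens \eqref{KP}.

\begin{theorem}\label{thm2}
Let $n\geq40$. If $x=x^*\in B(H)$ satisfies $x\leq a\cdot\one$ for some $a<-\frac{n-4}8$, then $x\notin\cS_n$.
\end{theorem}

Some restriction on $n$ is necessary here, because the statement is false for $n=4$.

\begin{theorem}\label{thm3}
There is $c_0>0$ such that every $x\in B(H)$ with $\|x\|\leq c_0$ belongs to $\cS_4$.
\end{theorem}

For Marcoux's problem we obtain the following.

\begin{corollary}\label{cor}
For every $c>0$ we have $n_h(c)\leq n(c)\leq\lceil8c\rceil+4$. The equality
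$$n_h(c)=n(c)=\lceil8c\rceil+4$$
holds for every $c>0$ outside the intervals $\left(\frac{m-4}8,\frac{m-4}8+\frac1{2m}\right]$, $m=4,\dots,39$. In particular it holds for all $c\geq\frac92$ and all positive integers $c$. It fails for $c\leq c_0$. Moreover, $n_h(c)\geq\lceil8c\rceil+3$ for all $c>\frac1{24}$.
\end{corollary}

\section{Proofs}

Fix $n\geq5$. Scalars are identified with multiples of the identity, and $C$ denotes positive constants depending only on $n$. Let $\alpha<\beta$ be the numbers with $\alpha+\beta=\alpha\beta=n$; these are the endpoints of the interval of scalar sums of $n$ projections found in \cite{KRS}. Put
$$\theta=\frac\alpha\beta=\alpha-1=\frac1{\beta-1},\qquad
\tau=\frac{\beta-\alpha}{2n}=\sqrt{\frac14-\frac1n},\qquad b(t)=t\sqrt{1-t^2}.$$
Then $n\theta=\alpha^2$ and $\theta+\theta^{-1}=n-2$. Hence $\theta<0.382$, and
$$\theta+\theta^2<\tfrac23,\qquad\theta\sqrt{n-2}=\sqrt{\theta+\theta^3}<\tfrac23,\qquad n-3\alpha>0.$$
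On $[0,\frac12]$ we have $\frac12\leq b'\leq1$ and $b(t)\leq t$. Define
$$\alpha_0=0,\qquad\beta_k=n-\alpha_k,\qquad\alpha_{k+1}=\frac{\beta_k}{\beta_k-1}.$$
The function $y\mapsto n-\frac y{y-1}$ is increasing for $y>1$ and fixes $\beta$. So $(\beta_k)$ is decreasing, $\beta_k>\beta$ and $\alpha_k<\alpha$. Also $|\beta_{k+1}-\beta_{l+1}|\leq\theta^2|\beta_k-\beta_l|$.

The first lemma is the Coxeter functor construction of \cite{KRS}, in the form that we need.

\begin{lemma}\label{tower}
There are Hilbert spaces $F_k$, $k\geq0$, with $1\leq\dim F_k\leq n^k$, and partial isometries $V_1,\dots,V_n$ on $\bigoplus_kF_k$ with the following properties. We have $V_iF_k\subset F_{k+1}$ and $\sum_iV_i=0$. The projections $B_i=V_i^*V_i$ and $A_i=V_iV_i^*$ satisfy $A_i+B_i=1$. On $F_k$,
\begin{equation}\label{gram}
\sum_iB_i=\beta_k,\qquad V_i^*V_j=\frac{\delta_{ij}\beta_kB_i-B_iB_j}{\beta_k-1}.
\end{equation}
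\end{lemma}

\begin{proof}
Let $F_0=\mathbb C$ and $B_i=1$ on $F_0$. Suppose that projections $B_i$ on $F_k$ with sum $\beta_k$ are given. Let $F_{k+1}$ be the orthogonal complement of $\{(B_i\xi)_i:\xi\in F_k\}$ in $\bigoplus_iB_iF_k$. The projection $\Pi$ onto $F_{k+1}$ has the matrix $(\delta_{ij}B_i-B_iB_j/\beta_k)_{i,j}$. For $\xi\in F_k$ put $V_i\xi=\sqrt{\alpha_{k+1}}\,\Pi(0,\dots,B_i\xi,\dots,0)$. Then \eqref{gram} holds on $F_k$; in particular $V_i^*V_i=B_i$. Moreover $\sum V_i=0$, and $\sum V_iV_i^*=\alpha_{k+1}$ on $F_{k+1}$. We continue with the projections $B_i=1-V_iV_i^*$ on $F_{k+1}$.
\end{proof}

Let $K$ be a separable infinite-dimensional Hilbert space and let $M_{lk}=B(F_k,F_l)$. For $Y\in M_{lk}$ we put
$$\Phi Y=\sum_iB_iYB_i,\qquad\cT Y=\sum_iV_iYV_i^*,\qquad\cR Y=\sum_iV_iYB_i,\qquad\cR'Y=\sum_iB_iYV_i^*.$$
We use the same symbols for these maps tensored with the identity of $B(K)$, and write $\|\cdot\|_{\cb}$ for their norms on $M_{lk}\otimes B(K)$. On $M_{lk}$ we have
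\begin{equation}\label{Phi}
\Phi Y=(n-\alpha_k-\alpha_l)Y+\sum_iA_iYA_i.
\end{equation}
The last sum defines a map of $\cb$-norm at most $\alpha$, so $\|\Phi^{-1}\|_{\cb}\leq(n-3\alpha)^{-1}$. Let $\hat\beta$ act on $M_{lk}$ as multiplication by $\max(\beta_k,\beta_l)$. We call $\cG=\hat\beta^{-1}\cT$ the \emph{good letter}, and
$$\Phi^{-1}\cT-\cG,\qquad\Phi^{-1}\cR,\qquad\Phi^{-1}\cR'$$
the \emph{bad letters}. A \emph{word} is a composition of letters. Conjugation by $Y\mapsto Y^*$ interchanges the last two letters and fixes the other two.

\begin{lemma}\label{words}
Let $\cW$ be a word of length $m$ with $j$ bad letters, restricted to $M_{lk}$. Then
$$\|\cW\|_{\cb}\leq\theta^{m-j}C^j\qquad\text{and}\qquad\|\cW\|_{\cb}\leq C^{m+\min(k,l)}\left(\tfrac23\right)^{j(j-1)/4}.$$
\end{lemma}

\begin{proof}
The first estimate holds because $\|\cT\|_{\cb}\leq\alpha$, and so $\|\cG\|_{\cb}\leq\theta$.

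For the second one we equip the spaces $M_{lk}$ with the Hilbert--Schmidt norm. Then all letters have norm at most $C$, and $\Phi$ is self-adjoint with $n-2\alpha\leq\Phi\leq\min(\beta_k,\beta_l)$. If $\Phi Y=\phi Y$, we call $u=\max(\beta_k,\beta_l)-\phi$ the \emph{defect} of $Y$. Thus $|\beta_k-\beta_l|\leq u\leq n$. By \eqref{gram},
\begin{equation}\label{two}
V_i^*(\cR Y)B_i=\frac{\beta_l-\phi}{\beta_l-1}B_iYB_i,\qquad
V_i^*(\cT Y)V_i=\frac{\beta_k\beta_l-\beta_k-\beta_l+\phi}{(\beta_k-1)(\beta_l-1)}B_iYB_i.
\end{equation}
Multiply the first formula by $V_i$ on the left and sum over $i$. Since $\sum A_i(\cR Y)B_i=(\beta_k-\Phi)\cR Y$, we get $\Phi\cR Y=\phi'\cR Y$, where
$$\beta_k-\phi'=\frac{\beta_l-\phi}{\beta_l-1}\leq\theta u.$$
Also $\beta_{l+1}-\beta_k\leq\beta_{l+1}-\beta_{k+1}\leq\theta^2u$. Hence $\cR Y\in M_{l+1,k}$ is zero or has defect at most $(\theta+\theta^2)u\leq\frac23u$. By symmetry the same is true for $\cR'Y$. The second formula in \eqref{two} and \eqref{Phi} give $\Phi\cT Y=\phi''\cT Y$, where
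$$\beta_{k+1}-\phi''=\frac{\beta_k-\phi}{(\beta_k-1)(\beta_l-1)},\qquad\beta_{l+1}-\phi''=\frac{\beta_l-\phi}{(\beta_k-1)(\beta_l-1)}.$$
So $\cT Y$ is zero or has defect at most $\theta^2u$. Therefore the range of a word of length $p$ is spanned by eigenvectors with defect at most $n(\frac23)^p$.

Summing the first formula in \eqref{two} gives $\cR^*\cR=\Phi(\beta_l-\Phi)/(\beta_l-1)$. Also $\Phi^{-1}\cT-\cG=\Phi^{-1}\hat\beta^{-1}(\hat\beta-\Phi)\cT$. Hence every bad letter has norm at most $C(\frac23)^{p/2}$ on the range of a word of length $p$. It follows that the norm $\|\cW\|_2$ of $\cW$ as a map between Hilbert spaces is at most $C^m(\frac23)^{j(j-1)/4}$.

Taking adjoints if necessary, we assume $k\leq l$. Let $(\xi_a)$ be an orthonormal basis of $F_k$. To $Y\in M_{lk}\otimes B(K)$ we associate the operator $\widehat Y:K\to M_{lk}\otimes K$ given by $\widehat Y\zeta=(Y(\xi_a\otimes\zeta))_a$. Each of $\|Y\|$ and $\|\widehat Y\|$ is at most $\sqrt{\dim F_k}$ times the other, and $\widehat{\cW Y}=(\cW\otimes1)\widehat Y$. The word $\cW$ maps into some $M_{l'k'}$ with $k'\leq k+m$. Thus $\|\cW\|_{\cb}\leq n^{k+m}\|\cW\|_2$.
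\end{proof}

Next we construct the $2\times2$ blocks. The operators $\omega_k$, $\sigma_k$, $\sigma_k'$ below will be used to correct errors.

\begin{lemma}\label{chain}
Let $z_k\in B(K)$ and $w(z_k)\leq\frac{n-4}8$ for $k\geq0$. There are products of two projections $\left(\begin{smallmatrix}s_k&e_k\\f_k&d_k\end{smallmatrix}\right)\in B(K\oplus K)$ and operators $\omega_k,\sigma_k,\sigma_k'\in B(K)$ such that
\begin{enumerate}
\item[(i)] $\beta_ks_k+\alpha_kd_{k-1}=z_k$ (for $k=0$ the second term is omitted),
\item[(ii)] $e_k\omega_k=f_{k-1}$, $\omega_k^*f_k=e_{k-1}$ and $\|\omega_k\|\leq\sqrt{n-2}$ for $k\geq1$,
\item[(iii)] $e_k\sigma_k=\sigma_k'^*f_k=1$, $\sigma_k^*f_k=e_k\sigma_k'=0$ and $\|\sigma_k\|,\|\sigma_k'\|\leq C(k+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0<t<1$ let
$$Y(t)=\frac12\begin{pmatrix}t&-b(t)\\b(t)&-t\end{pmatrix}.$$
Then $\frac{t^2}2+Y(t)$ is the product of the projections onto the vectors $(\sqrt{1+t},\pm\sqrt{1-t})$. The numerical range $\cE(t)$ of $Y(t)$ is the elliptical disc centred at $0$ with real semi-axis $t/2$ and imaginary semi-axis $b(t)/2$.

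By Ando's theorem \cite{Ando}, an operator with numerical radius at most $\frac12$ equals $(1-Z^*Z)^{1/2}Z$ for a contraction $Z$. So it is a compression of $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)\otimes1$. Rescaling the real and imaginary parts, we obtain:
\begin{equation}\label{ando}
\text{if } s\in B(L) \text{ and } W(s)\subset\cE(t),\text{ then } s=J^*(Y(t)\otimes1)J\text{ for an isometry } J:L\to\mathbb C^2\otimes L.
\end{equation}

Put $c=\frac{n-4}8=\frac n2\tau^2$ and
$$t_k=\tau-\frac1{4n(k+1)},\qquad\delta_k=(\tau-t_k)^2,\qquad\kappa_k=\frac{b(t_{k-1})}{b(t_k)}<1,$$
$$m_k=\tfrac12(\beta_kt_k^2+\alpha_kt_{k-1}^2),\qquad\rho_k=\beta_k(1-\delta_k)-\kappa_k\alpha_k.$$
Here and below the terms containing $\alpha_0$ are omitted. Since $n\tau\geq1$, we have $t_0\geq\frac34\tau$, and so $m_k\geq\frac9{16}c$.

We claim that $\rho_k>0$ and that $m_k+\rho_k\cE(t_k)$ contains the disc $\{|\zeta|\leq c\}$. Let $a=\rho_kt_k/2$ and
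$$\Delta_k=\tfrac{t_k}2\bigl(\beta_k-\alpha_k-2n\tau+\alpha_k(1-\kappa_k)\bigr).$$
Then $\Delta_0=\alpha t_0\geq n\delta_0$. For $k\geq1$ we use $\beta_k-\alpha_k\geq2n\tau$ and $\alpha_k\geq1$ to get
$$\Delta_k\geq\tfrac12\bigl(b(t_k)-b(t_{k-1})\bigr)\geq\tfrac14(t_k-t_{k-1})\geq n\delta_k.$$
Hence
$$m_k-a\leq\tfrac n2t_k^2-n\tau t_k+\tfrac n4\delta_k-\Delta_k=-c+\tfrac{3n}4\delta_k-\Delta_k\leq-c.$$
In particular $\rho_k>0$. The set $m_k+\rho_k\cE(t_k)$ contains the osculating disc at its left vertex, which has the diameter $[m_k-a,\,m_k+a(1-2t_k^2)]$. The right end of this segment is at least $m_k+\frac a2\geq\frac32m_k+\frac c2\geq c$. This proves the claim.

We write $Y_k$ for $Y(t_k)\otimes1$ on any space of the form $\mathbb C^2\otimes L$. By induction we define separable spaces $L_k$ of this form and isometries $J_k,J_k':K\to L_k$ whose ranges are orthogonal complements of each other. By the claim and \eqref{ando} there is an isometry $I_k:K\to\mathbb C^2\otimes K$ with $I_k^*Y_kI_k=(z_k-m_k)/\rho_k$. Since $\kappa_k\geq t_{k-1}/t_k$, we have $\cE(t_{k-1})\subset\kappa_k\cE(t_k)$. So for $k\geq1$ there is an isometry $\Omega_k:L_{k-1}\to\mathbb C^2\otimes L_{k-1}$ with $\Omega_k^*Y_k\Omega_k=-Y_{k-1}/\kappa_k$. Let $\xi=2^{-1/2}(1,0,0,1)\in\mathbb C^2\otimes\mathbb C^2$, so that $(Y_k\xi,\xi)=0$. We put
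$$L_k=(\mathbb C^2\otimes L_{k-1})\oplus(\mathbb C^2\otimes K)\oplus(\mathbb C^2\otimes\mathbb C^2\otimes K),$$
$$J_k=\Bigl(\sqrt{\kappa_k\alpha_k/\beta_k}\;\Omega_kJ_{k-1}',\ \sqrt{\rho_k/\beta_k}\;I_k,\ \sqrt{\delta_k}\;\xi\otimes1\Bigr),$$
without the first component if $k=0$. This is an isometry, and its range has infinite codimension, so we can choose $J_k'$. Let $\left(\begin{smallmatrix}s_k&e_k\\f_k&d_k\end{smallmatrix}\right)$ be the matrix of $\frac12t_k^2+Y_k$ with respect to $(J_k,J_k')$. Then
$$\beta_kJ_k^*Y_kJ_k=-\alpha_kJ_{k-1}'^*Y_{k-1}J_{k-1}'+z_k-m_k,$$
which is (i).

If $h:K\to L_k$ satisfies $J_k^*h=0$, then $e_k(J_k'^*h)=J_k^*Y_kh$ and $(J_k'^*h)^*f_k=h^*Y_kJ_k$. For (ii) we take $\omega_k=J_k'^*h$ with
$$h=-\sqrt{\kappa_k\beta_k/\alpha_k}\;(\Omega_kJ_{k-1},0,0),$$
and note that $\beta_k/\alpha_k\leq\beta_1/\alpha_1=n-2$. The vectors $\xi$, $Y_k\xi$, $Y_k^*\xi$ are linearly independent, uniformly in $k$ because $t_k\in[t_0,\tau]$. So there is $\xi'\perp\xi$ with $(Y_k\xi',\xi)=1$, $(Y_k\xi,\xi')=0$ and $\|\xi'\|\leq C$. We take $\sigma_k=J_k'^*h$ with $h=\delta_k^{-1/2}(0,0,\xi'\otimes1)$. Interchanging the values $0$ and $1$ gives $\sigma_k'$. This proves (iii).
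\end{proof}

Let $H_k=F_k\otimes K$. For an operator $E$ on $\bigoplus_kH_k$ with blocks $E_{lk}:H_k\to H_l$ we put
$$\|E\|_{\cX}=\sum_{k,l}\left(\tfrac54\right)^{\max(k,l)}\|E_{lk}\|,\qquad\|E\|_{\cY}=\sum_{k,l}\left(\tfrac54\right)^{k+l}\|E_{lk}\|.$$
Let $\cX$ and $\cY$ be the Banach spaces on which these norms are finite. Clearly
\begin{equation}\label{prod}
\|EE'\|_{\cX}\leq\|EE'\|_{\cY}\leq\|E\|_{\cX}\|E'\|_{\cX}.
\end{equation}

\begin{lemma}\label{pert}
There is $\epsilon_0>0$, depending only on $n$, with the following property. If $w(z_k)\leq\frac{n-4}8$ for all $k$, $z=\bigoplus_k1_{F_k}\otimes z_k$ and $\|E\|_{\cY}\leq\epsilon_0$, then $z+E$ is a sum of $n$ products of two projections.
\end{lemma}

\begin{proof}
We apply Lemma \ref{chain}. Put $s=\bigoplus_k1_{F_k}\otimes s_k$, and define $e,f,d,\omega$ in the same way, with $\omega_0=0$. These operators commute with each $B_i$. Let
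$$X_i=sB_i+B_ieV_i^*+V_ifB_i+V_idV_i^*.$$
The unitary $\zeta\mapsto(B_i\zeta,V_i^*\zeta)$ carries $X_i$ to $\bigoplus_k1_{B_iF_k}\otimes\left(\begin{smallmatrix}s_k&e_k\\f_k&d_k\end{smallmatrix}\right)$. So $X_i$ is a product of two projections. By $\sum V_i=0$ and (i) we have $\sum X_i=z$.

For $\gamma\in\cX$ let $g_i=V_i\gamma B_i-B_i\gamma^*V_i^*$. This operator is skew-adjoint, so $\exp(-g_i)X_i\exp(g_i)$ is again a product of two projections. We write
$$\sum_i\exp(-g_i)X_i\exp(g_i)=z+\mathcal D\gamma+\mathcal N(\gamma),$$
where $\mathcal D\gamma=\sum_i[X_i,g_i]$. Multiplying out the $2\times2$ matrices, we get
$$\mathcal D\gamma=\Phi(e\gamma+\gamma^*f)-\cT(f\gamma^*+\gamma e)+\cR(d\gamma-\gamma s)+\cR'(\gamma^*d-s\gamma^*).$$
Multiplication by $B_i$, $V_i$, $V_i^*$ or $X_i$ is bounded on $\cX$ and $\cY$. All terms of $\mathcal N$ have degree at least two in $\gamma$. So by \eqref{prod}, on the unit ball of $\cX$,
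$$\|\mathcal N(\gamma)-\mathcal N(\gamma')\|_{\cY}\leq C(\|\gamma\|_{\cX}+\|\gamma'\|_{\cX})\|\gamma-\gamma'\|_{\cX}.$$
It is enough to find a real-linear map $\Gamma:\cY\to\cX$ with $\|\Gamma\|\leq C$ and $\mathcal D\Gamma E=E$. Indeed, for small $\epsilon_0$ the map $E'\mapsto E-\mathcal N(\Gamma E')$ is then a strict contraction of the ball of radius $2\epsilon_0$ in $\cY$. Its fixed point gives $\gamma=\Gamma E'$ with $\mathcal D\gamma+\mathcal N(\gamma)=E$.

We first work with operators which have finitely many nonzero blocks. Let $\Theta\gamma=e\gamma+\gamma^*f$. For a block $E:H_k\to H_l$ put $\Lambda E=\sigma_lE$ if $l\leq k$, and $\Lambda E=\sigma_k'E^*$ if $l>k$, and extend $\Lambda$ additively. By (iii), $\Theta\Lambda E=E$. By (ii),
$$\Theta(\omega\Phi^{-1}\cT\gamma^*)=\Phi^{-1}\cT(f\gamma^*+\gamma e).$$
Therefore $\mathcal D=\Phi\Theta(1-\cK)$, where
$$\cK\gamma=\omega\Phi^{-1}\cT\gamma^*-\Lambda\Phi^{-1}\cR(d\gamma-\gamma s)-\Lambda\Phi^{-1}\cR'(\gamma^*d-s\gamma^*).$$

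Fix a single block $E:H_k\to H_l$ of norm one and $m\geq0$. Put $\nu=1+m+\min(k,l)$. We split $\cK\gamma$ into the term $\omega\cG\gamma^*$ and five terms with one bad letter each. The letters act on the spaces $F_k$ and the coefficients act on $K$. So $\cK^m\Lambda\Phi^{-1}E$ is a sum of $6^m$ single blocks of the form $a\,\cW(\Phi^{-1}E)\,a'$ or $a\,\cW(\Phi^{-1}E^*)\,a'$, where $a,a'\in B(K)$ and $\cW$ is a word of length $m$. Each step increases both the larger and the smaller index of a block by at most one. There are $\binom mj5^j$ terms with $j$ bad letters, and for them (ii) and (iii) give
$$\|a\|\,\|a'\|\leq(C\nu)^{j+1}(n-2)^{(m-j)/2}.$$
By Lemma \ref{words} and $\theta\sqrt{n-2}<\frac23$, the sum of the norms of these terms is bounded by each of the numbers
$$(C\nu^2)^{j+1}\left(\tfrac23\right)^m\qquad\text{and}\qquad(C\nu^2)^{j+1}C^\nu\left(\tfrac23\right)^{j(j-1)/4}.$$
For $j\leq\nu^{2/3}$ we use the first bound. These $j$ contribute at most
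$$\left(\tfrac23\right)^m\exp\bigl(C\nu^{2/3}\log(2\nu)\bigr)\leq C\left(\tfrac23\right)^m\left(\tfrac{11}{10}\right)^\nu.$$
For $j>\nu^{2/3}$ the second bound is at most $(\frac23)^\nu\exp(Cj^{3/2})(\frac23)^{j(j-1)/4}$, so these $j$ contribute at most $C(\frac23)^\nu$. Consequently
$$\|\cK^m\Lambda\Phi^{-1}E\|_{\cX}\leq C\left(\tfrac54\right)^{\max(k,l)+m}\left(\tfrac23\right)^m\left(\tfrac{11}{10}\right)^{m+\min(k,l)}\leq C\left(\tfrac{11}{12}\right)^m\|E\|_{\cY}.$$
Thus $\Gamma=\sum_{m\geq0}\cK^m\Lambda\Phi^{-1}$ extends to a map $\cY\to\cX$ of norm at most $C$. Since $\mathcal D$ and $\Phi\Theta$ are bounded on $\cX$, we have $\mathcal D\Gamma E=\Phi\Theta\Lambda\Phi^{-1}E=E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The space $H$ is an orthogonal sum of separable infinite-dimensional subspaces reducing $x$, so we may assume that it is separable. Let $\pi$ be a unital representation of $C^*(\one,x)$ on $K$ which annihilates the compact operators in this algebra. Put $y=\pi(x)$; then $w(y)\leq w(x)$.

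Voiculescu's theorem \cite{Voiculescu} says that $x$ is unitarily equivalent to a compact perturbation of $x\oplus\pi'(x)$, for every unital representation $\pi'$ on a separable space which annihilates the compact operators. We apply it to $\pi'=\pi\oplus\pi\oplus\cdots$. So we may assume that
$$H=H'\oplus K\oplus K\oplus\cdots,\qquad x=(x'\oplus y\oplus y\oplus\cdots)+\Delta,$$
where $\dim H'=\infty$ and $\Delta$ is compact.

Let $\epsilon_k>0$ satisfy $\sum_{k\geq1}(2k+1)(\frac54)^{2k}\epsilon_k\leq\epsilon_0$. For each $k\geq1$ choose $\dim F_k$ of the copies of $K$, using no copy twice, and let $\Pi_k$ be the projection onto their sum $H_k\cong F_k\otimes K$. Since $\Delta$ is compact, we can do this so that $\|\Pi_k\Delta\|\leq\epsilon_k$ and $\|\Delta\Pi_k\|\leq\epsilon_k$. Let $H_0\cong K$ be the orthogonal complement of all these spaces. Let $z_0$ be the compression of $x$ to $H_0$, and let $z_k=y$ for $k\geq1$. Then $w(z_k)\leq\frac{n-4}8$ for all $k$. The operator $E=x-\bigoplus_k1_{F_k}\otimes z_k$ satisfies $E_{00}=0$, and $\|E_{lk}\|\leq\epsilon_{\max(k,l)}$ for the other blocks. Hence $\|E\|_{\cY}\leq\epsilon_0$, and Lemma \ref{pert} finishes the proof.
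\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Suppose that $x=\sum Q_iP_i$. Put $T_i=P_i+Q_i-\frac12$ and $D_i=P_iQ_i-Q_iP_i$. Since $T_i^2=P_iQ_i+Q_iP_i+\frac14$, we have
\begin{equation}\label{start}
\sum_iT_i^2\leq1-\delta,\qquad\sum_iD_i=0,
\end{equation}
where $\delta=1-2a-\frac n4>0$.

We recall the structure of a pair of projections (cf.\ \cite{Halmos}), omitting the index $i$. The operator $S=P+Q-1$ anticommutes with $P-Q$, and $S^2+(P-Q)^2=1$. So $D=(P-Q)S$ is skew-adjoint, anticommutes with $S$ and satisfies $D^*D=S^2(1-S^2)$. In this proof $A$ and $B$ denote the spectral projections of $S$ for $(0,1)$ and $(-1,0)$. Put $t=-SB$ and $b=b(t)$. The polar decomposition $DB=Vb$ gives a partial isometry $V$ with
$$V^*V=B,\qquad VV^*=A,\qquad D=Vb-bV^*,\qquad TB=(\tfrac12-t)B,\qquad TV=V(\tfrac12+t).$$
Moreover $T^2\geq\frac14(1-B)$. From $T^2\leq1$ we get $0\leq t\leq\frac12$, and hence $\|D\|^2\leq\frac3{16}$.

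From now on $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ are the Hilbert--Schmidt norm and inner product. The map $\cT\psi=\sum V_i\psi V_i^*$ preserves the cone of positive Hilbert--Schmidt operators. Let $\varrho_0$ be its spectral radius. For positive $\xi,\xi'$ and $|\zeta|=s>\varrho_0$, the Neumann series gives
$$|\langle(\zeta-\cT)^{-1}\xi,\xi'\rangle|\leq\langle(s-\cT)^{-1}\xi,\xi'\rangle.$$
Every Hilbert--Schmidt operator is a combination of four positive ones of no greater norm. Hence there are positive unit vectors $\xi_s$ with $\|(s-\cT)^{-1}\xi_s\|\to\infty$ as $s\downarrow\varrho_0$. Normalizing $(s-\cT)^{-1}\xi_s$, we obtain a sequence of operators $\psi\geq0$ with $\|\psi\|=1$ and
$$\cT\psi=\varrho\psi+o(1),\qquad\text{where }\varrho=\langle\cT\psi,\psi\rangle\geq0.$$
All symbols $o(1)$ refer to this sequence. For each $i$ we define
$$p=B\psi B,\qquad r=V^*\psi V,\qquad g=\psi-p-VrV^*,\qquad\kappa=r-\sqrt\theta\,p,$$
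$$u=(\tfrac12-t)p-\frac r{\sqrt n},\qquad v=(\tfrac12+t)r-\frac p{\sqrt n},\qquad\eta^2=\|u\|^2+\|v\|^2.$$
Then $\|p\|^2+\|r\|^2+\|g\|^2=1$ and $\sum\langle p_i,r_i\rangle=\varrho$. We also put
$$\mu=\sum_i\|p_i\|^2,\qquad N=\sum_i\bigl(\|\kappa_i\|^2+\|g_i\|^2\bigr),\qquad\Sigma=\sum_i\bigl(\eta_i^2+\tfrac18\|g_i\|^2\bigr).$$

\emph{Step 1: the first relation in \eqref{start}.} Since $g=g^*$ and $BgB=0$, we have $\|Tg\|^2\geq\frac14\|(1-B)g\|^2\geq\frac18\|g\|^2$. Therefore
$$\|T\psi\|^2=\|(\tfrac12-t)p\|^2+\|(\tfrac12+t)r\|^2+\|Tg\|^2\geq\eta^2+\frac2{\sqrt n}\langle p,r\rangle-\frac1n+\frac18\|g\|^2.$$
Summing over $i$, we obtain
\begin{equation}\label{real}
\Sigma\leq2\Bigl(1-\frac\varrho{\sqrt n}\Bigr)-\delta.
\end{equation}
In particular $\varrho<\sqrt n$.

The equalities $\frac12-\tau=\sqrt{\theta/n}$ and $\frac12+\tau=1/\sqrt{n\theta}$ give
$$(t+\tau)\kappa=v+\sqrt\theta\,u,\qquad(\tau^2-t^2)p=(\tfrac12+t)u+\frac v{\sqrt n}.$$
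For $n\geq40$ we have $\theta\leq0.0264$, $\sqrt\theta\leq0.163$ and $\tau^2\geq0.225$. Also $b_0=b(\tau)$ satisfies $b_0^2\geq0.174$. Using $b\leq t\leq\frac12$ and $|b-b_0|\leq|t-\tau|$, we get
\begin{equation}\label{small}
\begin{gathered}
\|\kappa\|^2\leq\frac{1+\theta}{\tau^2}\,\eta^2\leq5\eta^2,\qquad
\|b\kappa\|\leq\frac{\sqrt{1+\theta}}{1+2\tau}\,\eta\leq0.53\,\eta,\\
\|(b-b_0)p\|\leq\frac{\sqrt{1/4+1/n}}\tau\,\eta\leq1.11\,\eta.
\end{gathered}
\end{equation}
Since $\kappa$ and $p$ are self-adjoint, the same bounds hold for $\kappa b$ and $p(b-b_0)$.

\emph{Step 2: the second relation in \eqref{start}.} A direct computation gives
$$D\psi-\sqrt\theta\,\psi D=(1-\theta)b_0Vp+Y,$$
where
$$Y=V\bigl((b-b_0)p-\theta p(b-b_0)-\sqrt\theta\,\kappa b\bigr)-\bigl(b\kappa+\sqrt\theta\,(bp-pb)\bigr)V^*+\bigl(Dg-\sqrt\theta\,gD\bigr).$$
The three terms of $Y$ are orthogonal: the first is an $A\cdot B$ block, the second is a $B\cdot A$ block, and both these blocks of the third term vanish. By \eqref{small} the first two terms have norms at most $1.23\eta$ and $0.9\eta$. The third has norm at most $(1+\sqrt\theta)\frac{\sqrt3}4\|g\|$. So $\|Y\|^2\leq2.33\eta^2+0.26\|g\|^2$. Since $\sum D_i=0$, we have $(1-\theta)b_0\sum V_ip_i=-\sum Y_i$. Recalling that $n\theta=(1+\theta)^2$, we obtain
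\begin{equation}\label{imag}
2\theta\Bigl\|\sum_iV_ip_i\Bigr\|^2\leq\frac{2n\theta}{(1-\theta)^2b_0^2}\sum_i\|Y_i\|^2\leq13\sum_i\bigl(2.33\eta_i^2+0.26\|g_i\|^2\bigr).
\end{equation}

\emph{Step 3: a lower bound for $\varrho$.} Let $\lambda\geq0$. Since $p_i\geq0$, all the numbers
$$\tr\bigl(p_i(V_i^*V_j+\lambda)p_j(V_j^*V_i+\lambda)\bigr)$$
are nonnegative. For $i=j$ they are equal to $(1+\lambda)^2\|p_i\|^2$. Summing over $i$ and $j$, we get
\begin{equation}\label{pos}
\|\cT\psi\|^2+2\lambda\Bigl\|\sum_iV_ip_i\Bigr\|^2+\lambda^2\Bigl\|\sum_ip_i\Bigr\|^2\geq(1+\lambda)^2\mu.
\end{equation}
We have $1-\|p\|^2\leq2\|(1-B)\psi\|^2\leq8\|T\psi\|^2$, so $\mu\geq n-8$. Thus \eqref{pos} with $\lambda=0$ gives $\varrho^2\geq n-8-o(1)$. Hence eventually $\varrho\geq0.8\sqrt n$.

Now we take $\lambda=\theta$, so that $1+\lambda=\alpha$. We have $\langle\sum p_i,\psi\rangle=\mu$ and
$$\sum_ip_i=n\psi-\sqrt\theta\,\cT\psi-\sum_i(V_i\kappa_iV_i^*+g_i).$$
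Up to $o(1)$, the first two terms on the right are multiples of $\psi$. Since $V_i\kappa_iV_i^*\perp g_i$, it follows that $\|\sum p_i\|^2\leq\mu^2+nN+o(1)$. Expanding $\sum\|\kappa_i\|^2$ and using $\varrho<\sqrt n$, we get
$$(1-\theta)\mu=n-2\sqrt\theta\,\varrho-N\geq n-2\alpha-N=(1-\theta)\beta-N.$$
The function $f(\mu)=\alpha^2\mu-\theta^2\mu^2$ satisfies $f(\beta)=n$ and $0\leq f'\leq\alpha^2$ on $[0,n]$. So $f(\mu)\geq n-\alpha^2N/(1-\theta)$. Now \eqref{pos} gives
$$n-\varrho^2\leq\Bigl(\frac{\alpha^2}{1-\theta}+n\theta^2\Bigr)N+2\theta\Bigl\|\sum_iV_ip_i\Bigr\|^2+o(1).$$
The coefficient of $N$ is less than $1.12$. By \eqref{small} and \eqref{imag},
$$n-\varrho^2\leq\sum_i\bigl(35.89\,\eta_i^2+4.5\|g_i\|^2\bigr)+o(1)\leq36\Sigma+o(1).$$
Put $y=\varrho/\sqrt n\in[0.8,1)$. By \eqref{real},
$$(1-y)\bigl(n(1+y)-72\bigr)\leq-36\delta+o(1).$$
The left side is nonnegative for $n\geq40$, which is a contradiction.
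\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
As before we may assume that $H$ is separable, say $H=K\oplus K$. Let $h(u)=\frac12(1-\sqrt{1-4u})$, so that $h(u)-h(u)^2=u$. If $R^2=0$ and $\|R\|<\frac12$, then $R+h(RR^*)$ is a product of two projections. Indeed, it equals $QP$, where $Q$ is the range projection of $R$ and
$$P=h(RR^*)+R+R^*+1-Q-h(R^*R).$$

For real $\epsilon$ and $A,B,Z,F,G,L\in B(K)$ with $Z$ invertible, we put $M=ZA$, $N=BZ^{-1}$ and
$$R_1=\begin{pmatrix}0&\epsilon Z+\epsilon^2F\\0&0\end{pmatrix},\qquad
R_2=\begin{pmatrix}\epsilon^2ZG&-\epsilon Z\\\epsilon^3GZG&-\epsilon^2GZ\end{pmatrix},$$
$$R_3=\epsilon^2\begin{pmatrix}MN&-MNM\\N&-NM\end{pmatrix},\qquad
R_4=\epsilon^2\begin{pmatrix}0&0\\L&0\end{pmatrix}.$$
These are square-zero operators, of the kind used in \cite{PT}. The function $\Xi=\epsilon^{-2}\sum_i(R_i+h(R_iR_i^*))$ extends smoothly to $\epsilon=0$, where
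$$\Xi=\begin{pmatrix}2ZZ^*+ZG+MN&F-MNM\\L+N&-GZ-NM\end{pmatrix},\qquad Z^{-1}\Xi_{11}Z+\Xi_{22}=2Z^*Z+[A,B].$$
Brown and Pearcy \cite{BP} proved that every operator on $K$ which is not a compact perturbation of a nonzero scalar is a commutator. So we can choose a positive invertible $Z$ and operators $A$, $B$ with $[A,B]=-2Z^2$. Then we choose $F$, $G$, $L$ so that $\Xi=0$ at $\epsilon=0$.

We claim that at this point the derivative of $\Xi$ with respect to $(A,B,Z,F,G,L)$ is surjective. Variations of $F$, $L$, $G$ change $\Xi_{12}$, $\Xi_{21}$, $\Xi_{22}$ arbitrarily and do not affect $2Z^*Z+[A,B]$. Variations of $Z$ change the last expression by an arbitrary Hermitian operator. So it remains to show that $[A,B(K)]+[B,B(K)]$ contains every operator modulo Hermitian ones.

Here we follow an idea of Pop \cite{Pop}. The algebra $C^*(1,A,B)$ has no tracial state, because $[B,A]$ is positive and invertible. By \cite[Lemma 2.1]{Haagerup}, a unital $C^*$-algebra without tracial states contains finitely many $a_j$ with $\sum a_j^*a_j=1$ and $\|\sum a_ja_j^*\|<1$. The map
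$$Y\mapsto\sum_j[a_j^*,a_jY]=Y-\sum_ja_jYa_j^*$$
is invertible on $B(K)$. The map $Y\mapsto\sum[a_j^*,a_jY]$ stays invertible when the $a_j$ are replaced by sufficiently close polynomials in $A,A^*,B,B^*$. By the identity $[uv,Y]=[u,vY]+[v,Yu]$, every operator is therefore a sum of commutators with $A$, $A^*$, $B$, $B^*$. Finally, $[A^*,Y]-[A,Y^*]$ is Hermitian, and the same is true for $B$. The claim follows.

A $C^1$ map between Banach spaces is open at each point where its derivative is surjective \cite{Graves}. Hence the values of $(\epsilon,\Xi)$ near the chosen point cover a neighbourhood of $(0,0)$. For a fixed small $\epsilon\neq0$ the operators $\epsilon^2\Xi\in\cS_4$ therefore cover a neighbourhood of $0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Zero is a projection, so $\cS_n\subset\cS_{n+1}$. The upper bound is Theorem \ref{thm1} with $n=\lceil8c\rceil+4$. Let $m=\lceil8c\rceil+3$, so that $c>\frac{m-4}8$. If $m\geq40$, then $-c\cdot\one\notin\cS_m$ by Theorem \ref{thm2}. By \eqref{KP} the same holds whenever
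$$c>\frac{(m-2)^2}{8m}=\frac{m-4}8+\frac1{2m}.$$
This gives the stated cases of equality. The failure for $c\leq c_0$ is Theorem \ref{thm3}.

Finally, let $k=\lceil8c\rceil$. By \eqref{KP}, $-c\cdot\one\notin\cS_{k+2}$ if $c>\frac{k^2}{8(k+2)}$. For $k=1$ this means $c>\frac1{24}$. For $k\geq2$ it follows from $c>\frac{k-1}8$.
\end{proof}

\section{Final remarks}

The equalities for $n_h(c)$ in Corollary \ref{cor} are also valid in real Hilbert spaces. Theorem \ref{thm2} carries over by complexification. Theorem \ref{thm1} holds for real self-adjoint $x$, because all objects in Lemmas \ref{tower}--\ref{pert} can be chosen real: in \eqref{ando} one replaces $J$ by the pair formed by its real and imaginary parts. Voiculescu's theorem is then not needed. One takes for $y$ a point of the essential spectrum of $x$, and builds the spaces $H_k$ from an orthonormal sequence of approximate eigenvectors. We have not treated non-self-adjoint operators on real spaces.

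We have not determined $n(c)$ on the $36$ exceptional intervals of Corollary \ref{cor}. For $c>\frac1{24}$ only the values $\lceil8c\rceil+3$ and $\lceil8c\rceil+4$ are possible there. The number $40$ in Theorem \ref{thm2} comes from rough estimates and is unlikely to be optimal. We do not know whether that theorem holds for all $n\geq5$, nor whether $\cS_3$ contains a neighbourhood of zero.

\end{document}
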